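\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
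\newcommand{\sd}{\mathsf d}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\bW}{\mathbf W}
\newcommand{\zbf}{\boldsymbol z}
\newcommand{\wM}{\widetilde M}

\title[Traces of Intertwining Operators on the Torus]{Finitely Strongly Generated Vertex Algebras and Correlation Functions on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a vertex algebra strongly generated by finitely many vectors of positive weight. We show that the genus-one trace of any product of logarithmic intertwining operators, with insertions in $C_1$-cofinite modules and acting between finitely generated modules, converges absolutely in the whole expected domain. We then continue it analytically along every path in the elliptic configuration space. No $C_2$-cofiniteness, quasi-lisse, semisimplicity or unitarity condition is needed. This extends the convergence theorem of Hou, Li and Zhu for affine currents. Finally, we show by examples that none of the three finiteness hypotheses can be dropped, and that the analogous statement in genus two is false.
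\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A genus-one correlation function of a vertex algebra is first given as a formal trace. Before one can discuss its monodromy or its modular behavior, one must know that the trace converges and can be continued analytically.

Zhu \cite{Zhu} proved convergence for traces of vertex operators under the $C_2$-condition. His method extends to quasi-lisse vertex algebras \cite{AK,AEL}. Under the $C_2$-condition, Huang \cite{H2} and Fiordalisi \cite{F} treated products of intertwining operators, and Gui and Zhang \cite{G,GZ} treated all genera. These proofs rest on finite systems of differential equations in the moduli. For integrable affine modules, see also \cite{EFK}.

Several recent papers do without these conditions. Hou, Li and Zhu \cite[Theorem A]{HoLZ} proved convergence and meromorphic continuation of current traces for affine vertex algebras at every level. Liu \cite[Theorem A.1]{Liu} proved convergence of one-point traces for finitely strongly generated vertex operator algebras with semisimple Zhu algebra. Dong, Gao, Ren and Zhu \cite[Section 5]{DGRZ} treat the convergence of traces of vertex operators under finite strong generation, by reduction to a bound for zero modes. All of these results concern insertions from $V$ itself. The present paper allows insertions from arbitrary $C_1$-cofinite modules, the class for which the genus-zero theory is available \cite{H1,H3}.

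Let $V=\bigoplus_{\Delta\in\mathbb Q}V_\Delta$ be a graded vertex algebra, strongly generated by a finite set $\Sigma$ of homogeneous vectors $a$ of weights $\Delta_a>0$. We write $Y(a,x)=\sum a_{(m)}x^{-m-1}$. A \emph{graded module} is a module $M$ with an operator $H$ satisfying
\begin{equation}\label{eq:H}
[H,a_{(m)}]=(\Delta_a-m-1)a_{(m)}.
\end{equation}
We require that $M$ be the direct sum of the generalized eigenspaces of $H$, and that for every real $c$ those with eigenvalue of real part at most $c$ span a finite-dimensional space.

A \emph{$C_1$-cofinite module} is a graded module $W$ in which the vectors $v_{(-1)}w$, with $v$ of positive weight, span a subspace $C_1(W)$ of finite codimension. We also require an operator $D$ on $W$ with $[H,D]=D$ and $[D,Y(a,x)]=\partial_xY(a,x)$. An \emph{intertwining operator} $\cY(w,x)$ may contain powers of $\log x$. It satisfies lower truncation, the Jacobi identity, and
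\[
\cY(Dw,x)=\partial_x\cY(w,x),\qquad [H,\cY(w,x)]=\cY((xD+H)w,x).
\]
If $V$ has a Virasoro element, one takes $H=L_0$ and $D=L_{-1}$. We do not assume that it has one, so the critical level is included.

Put $u_i=e^{2\pi\ii z_i}$ and $q=e^{2\pi\ii\tau}$ with $\tau\in\HH$. Given intertwining operators $\cY_i$ of type $\binom{M^i}{W^i\ M^{i+1}}$ with $M^{n+1}=M^1$, and vectors $w_i\in W^i$, consider
\begin{equation}\label{eq:trace}
S(\zbf,\tau)=\Tr_{M^1}\cY_1(u_1^Hw_1,u_1)\cdots\cY_n(u_n^Hw_n,u_n)\,q^H .
\end{equation}
This is a multiple series indexed by the graded pieces of $M^1,\dots,M^n$. Let
\[
\cX_n=\{(\zbf,\tau)\in\CC^n\times\HH:\ z_i-z_j\notin\ZZ+\ZZ\tau\text{ for }i\neq j\}.
\]

\begin{maintheorem}\label{A}
Let $V$ be as above, let $W^1,\dots,W^n$ be $C_1$-cofinite, and let $M^1,\dots,M^n$ be finitely generated graded modules.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The trace \eqref{eq:trace} converges absolutely and locally uniformly for $|u_1|>\dots>|u_n|>|qu_1|$.
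\item Its sum extends to a holomorphic function on the universal cover of $\cX_n$.
\item Suppose that $V$ has integral weights, that $W^i=V$, and that every $\cY_i$ is the vertex operator of one module $M$. Then the sum extends to a meromorphic function on $\CC^n\times\HH$, elliptic in each $z_i$.
\end{enumerate}
\end{maintheorem}

Theorem A of \cite{HoLZ} is the case where $V=W^i=V^\kappa(\g)$, the $w_i$ are currents, and $M$ is a quotient of a Weyl module. The case $W^i=V$ in general overlaps with \cite{Liu,DGRZ}, and the main new content is the case of general $W^i$. It includes Weyl module insertions at any noncritical level, degenerate Virasoro insertions traced over Verma modules, and $C_1$-cofinite insertions for $W$-algebras.

The second result shows that the natural further extensions are false. For a self-dual vertex operator algebra $V$, put $Z(v)=\Tr_Vo(v)q^{L_0}$, where $o(v)$ is the zero mode of $v$. Sewing two copies of this torus block gives the genus-two series
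\begin{equation}\label{eq:genus2}
\sum_{N\ge0}\epsilon^N\sum_bZ(b)Z(b^*),
\end{equation}
where $b$ and $b^*$ run over dual bases of $V_N$.

\begin{maintheorem}\label{B}
\textup{(i)} In each of the following situations there is a one-point trace that diverges for every $q\ne0$, although the other hypotheses of Theorem \ref{A} hold and all characters converge:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M^1$ is not finitely generated;
\item $V$ is not finitely strongly generated;
\item $W^1$ is finitely generated but not $C_1$-cofinite.
\end{enumerate}
\textup{(ii)} There are a simple Virasoro vertex operator algebra and a number $0<q<1$ for which \eqref{eq:genus2} diverges for every $\epsilon\neq0$.
\end{maintheorem}

The idea behind Theorem \ref{A} is to unroll the torus. A term of \eqref{eq:trace} is the trace of an operator $X$ on a graded piece $M_N$ of dimension $e^{o(N)}$. It is therefore enough to bound the spectral radius of $X$, which is at most $\|X^k\|^{1/k}$ for any norm and any $k$. But $X^k$ is a coefficient of a \emph{genus-zero} function with $p=nk$ insertions. We make the genus-zero reduction of Nahm \cite{N} and Huang \cite{H1} quantitative in $p$. After normalization, this bounds $\|X^k\|$ by $\exp(C(N+p)\log(N+p+1)+Cp^C)$. The bound is useless for $k=1$, but for $k$ of order $(\log N)^2$ its $k$-th root is $e^{o(N)}$.

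Hou, Li and Zhu also raise the problem of traces over affine modules whose top space is infinite-dimensional. Theorem \ref{thm:affine} settles the convergence part of this problem for all highest weight modules, with an element of the maximal torus as regulator. We do not extend their closed formula \cite[Theorem B]{HoLZ}. We also do not treat pseudo-traces, which are not controlled by a spectral radius.

Section 2 introduces state spaces and blocks, and Section 3 proves the reduction estimate. Section 4 proves Theorem \ref{A}(i), and Section 5 proves parts (ii) and (iii). Section 6 deals with affine highest weight modules, and Section 7 proves Theorem \ref{B}.

\section{State Spaces and Blocks}

This section fixes the spanning sets, norms and Ward identities used below. The letter $C$ denotes constants that may change from line to line.

\subsection{Letters and levels}

A \emph{letter} is a mode $a_{(m)}$ with $a\in\Sigma$, and its \emph{degree} is $\Delta_a-m-1$. Put
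\[
m_a=\lceil\Delta_a\rceil-1,\qquad \eta=\min_a(\Delta_a-m_a)\in(0,1],\qquad \Delta_*=\max(1,\max_a\Delta_a).
\]
The letter $a_{(m)}$ is \emph{raising} if $m<m_a$, and \emph{negative} if $m<0$. Raising letters have degree at least $\eta$, and all other letters have degree at most $0$.

The \emph{level} $\ell(v)$ of a generalized eigenvector of $H$ is the real part of its eigenvalue, minus the least such real part in $M$. We write $M_N$ for the subspace of level $N$, $P_N$ for the projection onto it, $\sd=\sum NP_N$, and $\overline M=\prod M_N$.

Recall that $[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+n-j)}$. For $a,b\in\Sigma$, express the finitely many nonzero $a_{(j)}b$ as normally ordered polynomials in the generators and their derivatives. Taking modes gives the following rule.

\smallskip
\noindent\textbf{Commutator rule.} \emph{On every module, $[a_{(m)},b_{(n)}]$ is a sum of multiples of products $c^1_{(l_1)}\cdots c^r_{(l_r)}$ of letters with $\sum\Delta_{c^i}\le\Delta_a+\Delta_b-1$. In each product the negative letters stand to the left of the others. The coefficients are bounded by a fixed polynomial in $|m|$ and the $|l_i|$.}

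\begin{definition}
A \emph{state space} is a vector space $M$ with operators $H$ and $a_{(m)}$ ($a\in\Sigma$, $m\in\ZZ$) satisfying \eqref{eq:H} and the conditions on $H$ stated after it, such that:
\begin{enumerate}[label=(\alph*)]
\item $M$ is spanned by products of raising letters applied to $M^\circ=M_{\le N_0}$, for some $N_0$;
\item $\dim M_{\le N}\le e^{o(N)}$.
\end{enumerate}
\end{definition}

No relations among the letters are imposed. This freedom is used in Section 5. The next lemma is a standard spanning argument; compare \cite{KL}.

\begin{lemma}\label{lem:span}
A finitely generated graded module is a state space. A $C_1$-cofinite module $W$ is spanned by products of negative letters applied to $W^\circ=W_{\le N_0}$, for any large $N_0$. In particular, it is finitely generated.
\end{lemma}

\begin{proof}
Choose $M^\circ$ to contain generators. It is stable under non-raising letters. Filter products of letters by the sum of the weights $\Delta_a$. By the commutator rule, letters commute modulo lower terms. Hence ordered products of raising letters applied to $M^\circ$ span $M$. Counting colored partitions gives $\dim M_{\le N}\le Ce^{C\sqrt N}$.

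In the coefficient of $x^0$ of a nonempty normally ordered product of generating fields and their derivatives, every term begins with a negative letter. Hence $C_1(W)\subset\sum_{a\in\Sigma,k\ge1}a_{(-k)}W$. Since $W_N\subset C_1(W)$ for large $N$, the second assertion follows by induction on the level.
\end{proof}

Fix a basis of $M^\circ$ adapted to the levels. Let $|v|$ be the infimum of $\sum|c_i|$ over all expressions $v=\sum c_iv_i$, where each $v_i$ is a product of raising letters applied to a basis vector. Each level contains finitely many such products, so this is a norm. Raising letters and the $P_N$ have operator norm at most $1$.

The operator $h=H-\sd$ commutes with all letters and preserves levels. Therefore $\mathcal G=\CC[h]$ is a finite-dimensional algebra of bounded operators. We give it the operator norm.

\subsection{Blocks}

Let $\bW=W^1\otimes\dots\otimes W^s$ be a product of $C_1$-cofinite modules. We write $a^l_{(j)}$, $D_l$, $H_l$ and $\sd_l$ for operators acting on the $l$-th factor. Let $\zeta=(\zeta_1,\dots,\zeta_s)\in\Conf_s(\CC^*)$, and let $f(t)$ be a rational function with poles only at $0$, $\infty$ and the $\zeta_l$. At such a point $\xi$, expand $f=\sum f_m(t-\xi)^m$, or $f=\sum f_mt^m$ if $\xi=\infty$, and put $a(f)_\xi=\sum f_ma_{(m)}$. For $\xi=\zeta_l$ this operator acts on the $l$-th factor.

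\begin{definition}
A \emph{block} at $\zeta$ from a state space $M$ to a state space $M^\flat$ is a linear map $I:\bW\to\Hom(M,\overline{M^\flat})$ such that, for all $a\in\Sigma$ and all $f$ as above,
\begin{align}
a(f)_\infty I(w)-I(w)a(f)_0&=\sum_lI(a(f)_{\zeta_l}w),\label{eq:ward}\\
HI(w)-I(w)H&=I(Ew),\qquad E=\sum_l(\zeta_lD_l+H_l).\label{eq:euler}
\end{align}
A \emph{flat family} is a family of blocks $I_\zeta$ on a connected open set whose matrix coefficients are holomorphic and satisfy $\partial_{\zeta_l}I(w)=I(D_lw)$.
\end{definition}

An intertwining operator, evaluated at $x=\zeta$ with a branch of the logarithm, is a flat family with $s=1$. For $f=t^m$, the Ward identity \eqref{eq:ward} reads
\begin{equation}\label{eq:comm}
a_{(m)}I(w)-I(w)a_{(m)}=\sum_l\sum_{j\ge0}\binom mj\zeta_l^{m-j}I(a^l_{(j)}w).
\end{equation}
The other choice we need is
\begin{equation}\label{eq:f}
f(t)=(t/\zeta_i)^{m_a}(t-\zeta_i)^{-k},\qquad k\ge1.
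\end{equation}
For this function, $a(f)_\infty$ contains only raising letters and $a(f)_0$ contains only non-raising letters. Moreover $a(f)_{\zeta_i}=\sum_{r\ge0}\binom{m_a}r\zeta_i^{-r}a^i_{(r-k)}$.

\section{The Reduction Estimate}

The Ward identities remove negative letters from the insertions. In this section we show that each unit of level removed costs only a polynomial factor.

\subsection{Straightening}

Let $W$ be $C_1$-cofinite, and fix a basis of $W^\circ$ adapted to the levels. A \emph{word} is an expression $\omega=b^1_{(m_1)}\cdots b^r_{(m_r)}e$ with $b^i\in\Sigma$ and $e$ a basis vector. Put $\nu(\omega)=\ell(e)+\sum\Delta_{b^i}$. The \emph{height} of $\omega$ is the largest level of a right segment of $\omega$. A word is \emph{negative} if all its letters are negative. In that case $\nu(\omega)\le\ell(\omega)$.

\begin{lemma}\label{lem:straight}
There is a constant $C$ with the following property. Let $L\ge2$ and $A\ge L^C$, and let $\omega$ be a word with $\nu(\omega)\le L$ and height at most $L$. Then $\omega=\sum c_i\omega_i$ in $W$, where the $\omega_i$ are negative words of the same level and
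\[
\sum|c_i|A^{\nu(\omega_i)}\le A^{\nu(\omega)}.
\]
\end{lemma}

\begin{proof}
Call $\operatorname{height}(\omega)+2\Delta_*\nu(\omega)$ the size of $\omega$. We prove the claim for all words of size at most $3\Delta_*L$, by induction on $\lfloor\nu(\omega)\rfloor$. Words with a right segment of negative level vanish and are discarded. The remaining words have $O(L)$ letters, each with index $O(L)$.

Suppose that $\omega$ is not negative. Write $\omega=X\,a_{(m)}y_1\cdots y_re$, where $m\ge0$ and the $y_i$ are negative letters. Then
\[
\omega=Xy_1\cdots y_r(a_{(m)}e)+\sum_iXy_1\cdots[a_{(m)},y_i]\cdots y_re .
\]
Only finitely many vectors $a_{(m)}e$ with $m\ge0$ are nonzero. Each is a fixed combination of negative words of level at most $\ell(e)+\Delta_a-1$. Substitute these expressions, and expand the commutators by the commutator rule. Every resulting word $\omega'$ has $\nu(\omega')\le\nu(\omega)-1$.

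The height grows by at most $2\Delta_*$. Indeed, the non-negative letters of an expanded commutator act first, and together they raise the level by less than $2\Delta_*$. After them only negative letters act until $X$ is reached, so the level increases to that of $a_{(m)}y_1\cdots y_re$. Hence the size does not increase.

Each commutator introduces a bounded number of letters, each with $O(L)$ possible indices. The absolute values of the coefficients of the $\omega'$ therefore add up to at most $L^C$. By induction, the weighted sum for $\omega$ is at most $L^CA^{\nu(\omega)-1}\le A^{\nu(\omega)}$.
\end{proof}

\subsection{Reducible seminorms}

Let $\bW$ be a tensor product of $s$ modules taken from a fixed finite list of $C_1$-cofinite modules. A word in $\bW$ is a tensor product of words, and $\ell$ and $\nu$ are additive. From now on $e$ denotes a tensor product of basis vectors, and $\bW^\circ$ is the span of these. For $w\in\bW$, let $|w|$ be the infimum of $\sum|c_i|$ over all expressions of $w$ as a combination of negative words.

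Let $K\geq2$. A seminorm $[\,\cdot\,]$ on $\bW$ is \emph{$K$-reducible} if
\begin{equation}\label{eq:reducible}
[a^i_{(-k)}w]\le K^k[w]+\sum_{(l,j)}K^{k+j}[a^l_{(j)}w]
\end{equation}
for all $a\in\Sigma$, $k\ge1$, $1\le i\le s$ and $w\in\bW$. The sum is over $j\ge0$ when $l\ne i$, and over $j>-k$ when $l=i$.

\begin{proposition}\label{prop:reduce}
There is a constant $C$, depending only on $K$ and the list, with the following property. Let $L\ge\max(s,2)$ and $B=L^C$. For a $K$-reducible seminorm put $\Theta=\max_eB^{-\ell(e)}[e]$. Then
\[
[w]\le B^{\ell}\,\Theta\,|w|\qquad\text{for all $w$ of level }\ell\le L.
\]
\end{proposition}

\begin{proof}
Let $A$ be a fixed power of $L$ allowed by Lemma \ref{lem:straight}. Let $\lambda$ be a fixed power of $L$ with $\lambda\ge(2K)^{1/\eta}$ and $\lambda\ge3sK$, and put $B=\lambda A$. Since $\nu\le\ell$ for negative words, it suffices to prove
\[
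[\omega]\le\lambda^{\ell(\omega)}A^{\nu(\omega)}\Theta
\]
for negative words of level at most $L$. This holds for $\omega=e$ by definition.

Otherwise write $\omega=a^i_{(-k)}\omega'$ and use induction on the level. We have $\ell(\omega')\le\ell(\omega)-\eta k$. The word $a^l_{(j)}\omega'$ has level $\ell(\omega)-k-j$ and the same value of $\nu$ as $\omega$. By Lemma \ref{lem:straight}, applied in the $l$-th factor, and the induction hypothesis,
\[
[a^l_{(j)}\omega']\le\lambda^{\ell(\omega)-k-j}A^{\nu(\omega)}\Theta .
\]
Now \eqref{eq:reducible} closes the induction, because
\[
K^k\lambda^{-\eta k}+s\sum_{r\ge1}(K/\lambda)^r\le\tfrac12+\tfrac12 .\qedhere
\]
\end{proof}

\section{Convergence of Traces}

In this section we estimate long products of blocks and deduce Theorem \ref{A}(i).

\subsection{Normalized blocks}

Let $I_1,\dots,I_n$ be blocks between state spaces. Each has its own insertion points and its own insertion space $\bW_j$. Passing to a direct sum, we may assume that all of them go from one state space $M$ to itself. Choose radii such that the points of $I_j$ lie in $r_j<|t|<R_j$, and put
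\[
J_j(w)=R_j^{-\sd}I_j(w)\,r_j^{\sd}.
\]
We drop the index of $J_j$ for a moment. For a letter $x=a_{(m)}$ of degree $\delta$, formula \eqref{eq:comm} gives
\begin{equation}\label{eq:move}
\begin{aligned}
J(w)x&=(r/R)^{\delta}\,xJ(w)-\sum_{l}\sum_{j\ge0}c_{lj}J(a^l_{(j)}w)&&(\delta>0),\\
xJ(w)&=(r/R)^{-\delta}J(w)x+\sum_{l}\sum_{j\ge0}c_{lj}J(a^l_{(j)}w)&&(\delta\le0).
\end{aligned}
\end{equation}
Here $c_{lj}$ is the $j$-th Taylor coefficient at $\zeta_l$ of $r^\delta t^m$ in the first line, and of $R^\delta t^m$ in the second. On the annulus both functions are bounded by $|t|^{\Delta_a-1}$. By Cauchy's inequality, $|c_{lj}|\le K_0^{j+1}$ for a constant $K_0$ independent of $m$.

In the same way, the Ward identity for the function \eqref{eq:f} gives
\begin{equation}\label{eq:remove}
J(a^i_{(-k)}w)=\sum_{m<m_a}\alpha_ma_{(m)}J(w)+\sum_{m\ge m_a}\beta_mJ(w)a_{(m)}+\sum_{(l,j)}\gamma_{lj}J(a^l_{(j)}w),
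\end{equation}
with $(l,j)$ as in \eqref{eq:reducible}. Up to sign, $\alpha_m$ and $\beta_m$ are the coefficients of $f$ at $\infty$ and $0$, multiplied by $R^{m+1-\Delta_a}$ and $r^{m+1-\Delta_a}$ respectively, and $\gamma_{lj}$ is a coefficient of $f$ at $\zeta_l$. After enlarging $K_0$, we thus have
\[
\sum|\alpha_m|+\sum|\beta_m|\le K_0^k,\qquad|\gamma_{lj}|\le K_0^{k+j}.
\]

\subsection{Long products}

Extend the sequence $J_1,\dots,J_n$ periodically. For $p\ge1$, let $\bW=\bW_1\otimes\dots\otimes\bW_p$, which has $s\le Cp$ factors. Given levels $N_1,\dots,N_p$ and elements $g_j\in\mathcal G$ of norm at most $1$, put
\[
\Phi(w_1\otimes\dots\otimes w_p)=P_{N_1}g_1J_1(w_1)\,P_{N_2}g_2J_2(w_2)\cdots P_{N_p}g_pJ_p(w_p).
\]
For $T\ge0$, define a seminorm on $\bW$ by
\[
[w]_T=\max\{|\Phi(w)v|:\ N_j\le T,\ \|g_j\|\le1,\ v\in M^\circ,\ |v|\le1\}.
\]
All constants in this subsection are independent of $p$ and $T$.

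\begin{lemma}\label{lem:chain}
The seminorms $[\,\cdot\,]_T$ are $K$-reducible for a constant $K$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:remove} to the block containing the $i$-th factor. By \eqref{eq:move}, move the raising letters to the left end and the other letters to the right end. Letters commute with $\mathcal G$. Since $P_Nx=xP_{N-\delta}$ and $xP_N=P_{N+\delta}x$, no index $N_j$ increases in either case.

Passing a block costs a factor at most $1$ and produces commutator terms with coefficients at most $K_0^{j+1}$. At the left end, a raising letter has norm at most $1$. At the right end, the non-raising letters preserve $M^\circ$, and all but finitely many vanish on it. Hence
\[
[a^i_{(-k)}w]_T\le CK_0^k[w]_T+\sum_{(l,j)}K_0^{k+j+1}[a^l_{(j)}w]_T .
\]
Since $k\ge1$ and $k+j\ge1$, this implies \eqref{eq:reducible}.
\end{proof}

The next lemma takes the place of a differential equation. It says that the largest weighted coefficient of a product of length $p$ occurs at levels polynomial in $p$.

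\begin{lemma}\label{lem:max}
There is a constant $C$ such that, with $\Lambda=(p+1)^C$,
\[
\Gamma_p:=\sup_T\max_e[e]_T\le(p+1)^{Cp}\max_e[e]_\Lambda .
\]
\end{lemma}

\begin{proof}
Choose $L\le Cp$ larger than $s$, $2$ and every $\ell(e)+1$. Let $B$ and $\Theta_T=\max_eB^{-\ell(e)}[e]_T$ be as in Proposition \ref{prop:reduce}. We may assume that $\Theta_T>0$. By compactness there are $e$, $N_j$, $g_j$ and $v$ with $|\Phi(e)v|=B^{\ell(e)}\Theta_T$.

Fix $j$. Write $N_jP_{N_j}=P_{N_j}(H-h)$, and move $H$ to the right by \eqref{eq:euler}. This gives
\[
N_j\Phi(e)v=\sum_{i=j}^p\Phi(E_ie)v+\Phi(e)Hv-\Phi'(e)v,
\]
where $E_i$ is the operator $E$ of the $i$-th block, and $\Phi'$ is $\Phi$ with $g_j$ replaced by $g_jh$. The vector $E_ie$ has bounded norm, and its components have level $\ell(e)$ or $\ell(e)+1$. By Lemma \ref{lem:chain} and Proposition \ref{prop:reduce}, the right side has norm at most $CpB^{\ell(e)+1}\Theta_T$.

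Therefore $N_j\le CpB\le\Lambda$ for every $j$, and so $\Theta_T\le\Theta_\Lambda$. The lemma follows, since $1\le B^{\ell(e)}\le(p+1)^{Cp}$.
\end{proof}

\begin{proposition}\label{prop:long}
For all $N_1,\dots,N_p$, all $w\in\bW^\circ$ and all $v\in M_{\le N}$,
\[
|\Phi(w)v|\le(N+p+1)^{C(N+p)}\exp(Cp^C)\,|w|\,|v| .
\]
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{eq:input}
|\Phi(w)v|\le(N+p+1)^{C(N+p)}\,\Gamma_p\,|w|\,|v|.
\end{equation}
We may take $w=e$ and $v=x_1\cdots x_rv^\circ$, where $v^\circ$ is a basis vector and the $x_i$ are raising letters. Thus $r\le N/\eta$. Move $x_1,\dots,x_r$ in turn to the left by \eqref{eq:move}. Each letter either reaches the left end, at a cost of at most $1$, or becomes a letter $a^l_{(j)}$ with $j\ge0$, at a cost of at most $K_0^{j+1}$.

Take $L=C(N+p)$ with $C$ large. The words $\omega$ in $\bW$ obtained in this way have $\nu(\omega)\le L$ and level $\nu(\omega)-\sum(j+1)$. Their factors therefore have height at most $L$, and they vanish unless $\sum(j+1)\le L$. There are at most $(1+sL)^r$ nonzero terms, each with coefficient at most $K_0^L$. Lemma \ref{lem:straight} gives $|\omega|\le L^{CL}$, and then Proposition \ref{prop:reduce} gives $[\omega]_T\le L^{CL}\Gamma_p$. This proves \eqref{eq:input}.

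It remains to bound $\Gamma_p$. By Lemma \ref{lem:max}, $\Gamma_1$ is finite for each of the $n$ blocks. By \eqref{eq:input} with $p=1$, each factor of $\Phi(e)$ has norm at most $(\Lambda+2)^{C(\Lambda+1)}$ on $M_{\le\Lambda}+M^\circ$. Hence $[e]_\Lambda\le(\Lambda+2)^{Cp(\Lambda+1)}$, and Lemma \ref{lem:max} gives $\Gamma_p\le\exp(Cp^C)$.
\end{proof}

\subsection{The spectral radius}

\begin{theorem}\label{thm:radius}
Fix $w_j\in\bW_j$ and $g\in\mathcal G$. For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all levels $N_1,\dots,N_n$, the spectral radius of
\[
P_{N_1}g\,I_1(w_1)P_{N_2}I_2(w_2)\cdots P_{N_n}I_n(w_n)P_{N_1}
\]
is at most $C_\varepsilon e^{\varepsilon N_1}\prod_{j}R_j^{N_j}r_j^{-N_{j+1}}$, where $N_{n+1}=N_1$. The constant is locally uniform when the $I_j$ vary in flat families and $g$ and the $w_j$ vary in finite-dimensional spaces.
\end{theorem}

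\begin{proof}
Enlarging the spaces $W^\circ$ and rescaling, we may assume that $w_j\in\bW_j^\circ$, $|w_j|\le1$ and $\|g\|\le1$. Let $X$ be the displayed operator with $J_j$ in place of $I_j$. We must show that its spectral radius $\rho(X)$ is at most $e^{o(N_1)}$.

The power $X^k$ is the restriction to $M_{N_1}$ of an operator $\Phi(w)$ with $p=nk$ and $|w|\le1$. By Proposition \ref{prop:long},
\[
\log\rho(X)\le\frac1k\log\|X^k\|\le C\Bigl(\frac{N_1}k+n\Bigr)\log(N_1+nk+1)+C(nk)^C .
\]
For $k=\lceil\log(N_1+3)\rceil^2$, the right side is $o(N_1)$.

The constants depend on the blocks only through $K_0$, bounds for the points, and the finitely many matrix coefficients that enter Lemma \ref{lem:max} for $p=1$. All of these are locally bounded in a flat family.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $I_1,\dots,I_n$ be flat families. Suppose that every point of $I_j$ has larger modulus than every point of $I_{j+1}$, for $1\le j<n$.
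\begin{enumerate}[label=\textup{(\roman*)}]
\item The product $I_1\cdots I_n$, summed over the intermediate levels, converges absolutely and locally uniformly to a flat family.
\item Suppose also that $|q|\max|\zeta|<\min|\zeta|$, where $\zeta$ runs over all the points. Then
\[
\sum_{N_1,\dots,N_n}\Tr\bigl(P_{N_1}I_1(w_1)\cdots P_{N_n}I_n(w_n)q^HP_{N_1}\bigr)
\]
converges absolutely and locally uniformly.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose the radii with $R_{j+1}<r_j$. For fixed $N_1$ and $v$, Proposition \ref{prop:long} bounds a term of the product by $C\prod_{j\ge2}(R_j/r_{j-1})^{N_j}$. This gives the convergence in (i). Flatness and \eqref{eq:euler} hold term by term.

For \eqref{eq:ward} it suffices to take $n=2$. By partial fractions we may assume that $f$ is regular at the points of one factor. Expand $f=\sum f_mt^m$ on $R_2\le|t|\le r_1$. This expansion remains valid at the points of that factor and near the adjoining end, $0$ or $\infty$. Apply \eqref{eq:ward} to the other factor, and move each $a_{(m)}$ to that end by \eqref{eq:comm}. The rearranged series converges absolutely. Indeed, only finitely many $a^l_{(j)}w$ are nonzero, only finitely many $m$ contribute at the end, and $\sum_m|f_m\binom mj\zeta_l^{m-j}|<\infty$.

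For (ii), arrange in addition that $|q|R_1<r_n$. We have $q^H=q^\sd q^h$ with $q^h\in\mathcal G$. By Theorem \ref{thm:radius}, the general term is at most
\[
C_\varepsilon e^{\varepsilon N_1}\dim M_{N_1}\,\Bigl(\frac{|q|R_1}{r_n}\Bigr)^{N_1}\prod_{j=2}^n\Bigl(\frac{R_j}{r_{j-1}}\Bigr)^{N_j}.
\]
Since $\dim M_{\le N}\le e^{o(N)}$, this is summable for small $\varepsilon$.
\end{proof}

Theorem \ref{A}(i) follows from Lemma \ref{lem:span} and Corollary \ref{cor:conv}(ii).

\section{Analytic and Meromorphic Continuation}

A trace presents the torus as an annulus glued along a circle. To continue it, we first move the points within the annulus and then move the circle past a point.

\subsection{Continuation in genus zero}

\begin{lemma}\label{lem:ode}
For fixed $\bW$, $M$ and $M^\flat$, every flat family extends to the universal cover of $\Conf_s(\CC^*)$, and the flat families form a finite-dimensional space. Moreover,
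\begin{equation}\label{eq:scale}
c^HI_\zeta(w)c^{-H}=I_{c\zeta}(c^Hw)
\end{equation}
for every value of $\log c$, where $H$ acts on $\bW$ as $\sum H_l$.
\end{lemma}

\begin{proof}
Remove raising letters from $v$ by \eqref{eq:comm}. Then remove negative letters from $w$ by \eqref{eq:ward} and \eqref{eq:f}, using induction on the level. This expresses $P_{\le T}I(w)v$ linearly through the finitely many vectors $P_{\le T}I(e)v^\circ$. The coefficients are endomorphisms of $M^\flat_{\le T}$, regular on $\Conf_s(\CC^*)$.

Taking $w=D_le$, we find that these vectors satisfy a linear first-order system with holomorphic coefficients. So they can be continued along every path, and all identities persist.

By Lemma \ref{lem:max} with $p=1$, a block vanishes if all $P_{\le\Lambda}I(e)v^\circ$ vanish. This gives the finite dimension. Finally, both sides of \eqref{eq:scale} solve $c\,\partial_cF=[H,F]$ and agree at $c=1$.
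\end{proof}

\subsection{Factorization}

The next proposition is a form of associativity for intertwining operators. For $C_1$-cofinite modules see \cite{H1,H3,Mi}. We follow the usual idea of building the intermediate space from expansion coefficients. We give a proof because $M$ need not be $C_1$-cofinite.

\begin{proposition}\label{prop:factor}
Let $s\ge2$, and let $I$ be a flat family from $M$ to $M^\flat$, near a point where $|\zeta_s|<|\zeta_l|$ for all $l<s$. Then there are a state space $\wM$, a flat family $I''$ from $M$ to $\wM$ at $\zeta_s$, and a flat family $I'$ from $\wM$ to $M^\flat$ at $(\zeta_1,\dots,\zeta_{s-1})$, such that $I=I'I''$.
\end{proposition}

\begin{proof}
Write $z=\zeta_s$ and $\bW=\bW'\otimes W$. Keep $\zeta'=(\zeta_1,\dots,\zeta_{s-1})$ in a small polydisc $U$, and let $z$ range over the universal cover of the punctured disc $0<|z|<\inf_U\min_{l<s}|\zeta_l|$.

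\smallskip
\noindent\emph{Expansion.}
The monodromy around $z=0$ acts on the finite-dimensional space of flat families. Its Jordan decomposition and Laurent's theorem give
\begin{equation}\label{eq:expand}
\cY(w,z)v:=I(\,\cdot\otimes w)v=\sum_{\alpha,k}z^\alpha(\log z)^k\,\phi_{\alpha,k}(w,v).
\end{equation}
Here $k$ is bounded and $\alpha$ lies in finitely many cosets of $\ZZ$. The coefficients belong to the space $\mathcal O$ of holomorphic families, over $U$, of linear maps $\bW'\to\overline{M^\flat}$. They can be extracted by polynomials in the monodromy and Cauchy integrals.

\smallskip
\noindent\emph{Lower bound for the exponents.}
We claim that, for some constant $\sigma$,
\begin{equation}\label{eq:lower}
\phi_{\alpha,k}(w,v)=0\quad\text{unless}\quad\re\alpha+\ell(w)+\ell(v)\ge-\sigma .
\end{equation}
Fix a large $R$. For small $z$ and $y\in\bW$, put $J_z(y)=R^{-\sd}I(|z|^{\sd_s}y)|z|^\sd$. Let $[y]_z$ be the maximum of $|P_NJ_z(y)v|$ over $N\le T$ and $v\in M^\circ$ with $|v|\le1$.

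These seminorms are $K$-reducible with $K$ independent of $z$, $T$ and $\zeta'$. To see this, use the function \eqref{eq:f}, multiplied by $|z|^{\Delta_a+k-1}$ if $i=s$. Since $\Delta_a-1\le m_a<\Delta_a$, it is bounded by $C^k$ near $|t|=R$ and near each $\zeta_l$ with $l\ne i,s$. It is bounded by $C^k|z|^{\Delta_a-1}$ on the circles $|t|=|z|/2$ and $|t-z|=|z|/2$. The normalization multiplies the coefficient of $a_{(j)}$ at $0$ and at $z$ by $|z|^{j+1-\Delta_a}$. Hence Cauchy's inequality gives \eqref{eq:remove} on $M^\circ$ with a uniform constant. Only a fixed finite set of $\beta_m$ matters there, and for $l=i=s$ the coefficients have modulus $\binom{m_a}{k+j}$.

Along a ray,
\[
|z|\partial_{|z|}J_z(e)v=J_z\bigl((z|z|^{-1}D_s+\sd_s)e\bigr)v+J_z(e)\sd v .
\]
By Proposition \ref{prop:reduce} and Gronwall's inequality, $[y]_z=O(|z|^{-\sigma})$ in each sector and for each $y$, with $\sigma$ independent of $T$ and $y$. Removing raising letters from $v$ by \eqref{eq:comm}, we obtain
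\[
P_NI(w'\otimes w)v=O\bigl(|z|^{-\sigma-\ell(w)-\ell(v)}\bigr)
\]
for all $N$, all $w'$, and all $w$ and $v$ of definite level. This proves \eqref{eq:lower}.

\smallskip
\noindent\emph{The intermediate space.}
For $\phi\in\mathcal O$, define
\begin{align*}
(a_{(m)}\phi)(w')&=a_{(m)}\phi(w')-\sum_{l<s}\phi(a(t^m)_{\zeta_l}w'),\\
(H\phi)(w')&=H\phi(w')-\sum_{l<s}\phi((\zeta_lD_l+H_l)w').
\end{align*}
These operators satisfy \eqref{eq:H}, because $[\zeta_lD_l+H_l,a(t^m)_{\zeta_l}]=(\Delta_a-m-1)a(t^m)_{\zeta_l}$. Let $\wM\subset\mathcal O$ be the span of all $\phi_{\alpha,k}(w,v)$. The identities \eqref{eq:comm} and \eqref{eq:euler} for $I$ become
\[
[a_{(m)},\cY(w,z)]=\sum_{j\ge0}\binom mjz^{m-j}\cY(a_{(j)}w,z),\qquad
[H,\cY(w,z)]=z\partial_z\cY(w,z)+\cY(Hw,z).
\]
Thus $\wM$ is stable under the letters and $H$. If $w$ and $v$ have generalized eigenvalues $\mu$ and $\mu'$, then $\phi_{\alpha,k}(w,v)$ has generalized eigenvalue $\alpha+\mu+\mu'$. By \eqref{eq:lower} and the rationality of the $\Delta_a$, only finitely many of these have real part below any given bound.

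Define $I'(w')\phi=\phi(w')$. Let $I''_z(w)v$ be the series \eqref{eq:expand}, regarded as an element of $\prod_N\wM_N$. Both families satisfy the flatness equations and \eqref{eq:euler}, and \eqref{eq:expand} says that $I=I'I''$.

It remains to check \eqref{eq:ward}. For $I'$, take $f$ regular at $z$ and write its expansion at $0$ as $\sum f_mt^m$. In the Ward identity for $I$, the terms at $0$ and $z$ add up to $\sum f_ma_{(m)}\cY(w,z)v$. Comparing coefficients of $z^\alpha(\log z)^k$ gives the identity for $I'$. For $I''$, take $f=t^m(t-z)^{-k}$ and expand it at $\infty$. This expansion is valid at each $\zeta_l$ with $l<s$. So the terms at these points and at $\infty$ add up to $a(f)_\infty\cY(w,z)v$, and we compare coefficients again.

\smallskip
\noindent\emph{Finiteness.}
Fix $z$. The components of the vectors $I''_z(w)v$ span $\wM$, since $\partial_z^jI''_z(w)=I''_z(D^jw)$ and the functions $z^\alpha(\log z)^k$ are linearly independent.

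Let $Q$ be the quotient of $\wM$ by the images of all raising letters. By the reduction in the proof of Lemma \ref{lem:ode}, the image of $W\otimes M$ in $\overline Q$ under $I''_z$ equals the image of $W^\circ\otimes M^\circ$. It is therefore finite-dimensional, and it is stable under $H$ by \eqref{eq:euler}. Such a subspace of $\overline Q$ meets only finitely many levels. Hence $\dim Q<\infty$. It follows that each $\wM_N$ is finite-dimensional, and that raising letters generate $\wM$ from a finite-dimensional space $\wM^\circ$.

The space $\wM^\circ$ is spanned by components of finitely many vectors $I''_z(w)v$. Moving a raising letter of degree $\delta$ across $I''_z$ by \eqref{eq:comm} increases $\ell(w)+\ell(v)$ by at most $\delta\Delta_*/\eta$. Therefore
\[
\dim\wM_N\le\dim W_{\le C(N+1)}\cdot\dim M_{\le C(N+1)}\le e^{o(N)}.
\]
There are $O(N+1)$ levels up to $N$, so $\wM$ is a state space.
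\end{proof}

\subsection{Proof of Theorem \ref{A}(ii) and (iii)}

For $\mathbf k\in\ZZ^n$, let $\Omega_{\mathbf k}\subset\cX_n$ be the open set where
\[
|\im(z_i+k_i\tau-z_j-k_j\tau)|<\im\tau\qquad\text{for all }i,j.
\]
These sets cover $\cX_n$. For a flat family $I$ from a state space $M$ to itself, put
\[
F_I(\zbf,\tau)=\sum_N\Tr_{M_N}P_NI_{(u_1,\dots,u_n)}(u_1^Hw_1\otimes\dots\otimes u_n^Hw_n)\,q^H .
\]
Say that a germ at a point of $\Omega_{\mathbf k}$ has \emph{type $\mathbf k$} if it equals $F_I(\zbf+\mathbf k\tau,\tau)$ for some $M$ and $I$. By Corollary \ref{cor:conv}, the germ $S$ has type $0$. By Lemma \ref{lem:ode} and Corollary \ref{cor:conv}(ii) for a single block, a germ of type $\mathbf k$ can be continued along every path in $\Omega_{\mathbf k}$, and it keeps its type. This proves (ii) for $n=1$, so let $n\ge2$.

We claim that, at a point of $\Omega_{\mathbf k}\cap\Omega_{\mathbf k'}$, a germ of type $\mathbf k$ also has type $\mathbf k'$. We may take $\mathbf k=0$. By moving within a small ball, we may also assume that the numbers $\im z_i/\im\tau$ are distinct modulo $\ZZ$. Let $u_i$ be the point of least modulus, and write $I=I'I''$ by Proposition \ref{prop:factor}. The double series for $\Tr_MI'I''q^H$ converges absolutely. By \eqref{eq:scale},
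\[
I''_{u_i}(u_i^Hw_i)\,q^H=q^HI''_{u_i/q}\bigl((u_i/q)^Hw_i\bigr).
\]
Cyclicity of finite-dimensional traces now gives
\[
F_I(\zbf,\tau)=F_{I''I'}(z_1,\dots,z_i-\tau,\dots,z_n,\tau).
\]
The product $I''I'$ is a flat family on $\wM$, because $u_i/q$ has larger modulus than all the other points.

This step moves the cutting circle past one point. Repeating it, we reach every admissible $\mathbf k'$ up to a multiple of $(1,\dots,1)$. Such a multiple does not matter, since $F_I$ is invariant under simultaneous translation by \eqref{eq:scale}. This proves the claim. Hence $S$ can be continued along every path in $\cX_n$, and the monodromy theorem gives (ii).

In the situation of (iii), locality provides an even integer $r$ with the following property. With $\Pi=\prod_{i<j}(u_i-u_j)^r$, all matrix coefficients of $\Pi\,Y_M(w_1,u_1)\cdots Y_M(w_n,u_n)$ are Laurent polynomials, independent of the order of the factors. The series for $\Pi F_I$ thus has holomorphic terms, and it converges locally uniformly on $\Omega_0$. By the maximum principle it also converges across the diagonals.

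So $S$ is meromorphic where all $|\im(z_i-z_j)|<\im\tau$, and it has period $1$ in each $z_i$. In the recutting step we may now take $\wM=M$ and $I''=Y_M$, so that $I''I'=I$. The functions $S(\zbf+\mathbf k\tau,\tau)$ therefore agree on overlaps. They define the required elliptic function. \qed

\section{Affine Highest Weight Modules}

We now allow infinite-dimensional top spaces. Let $\g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\h$, and let $V=V^\kappa(\g)$. Let $M^1,\dots,M^n$ be highest weight $\widehat\g$-modules of level $\kappa$, with arbitrary highest weights. If $\kappa\neq-h^\vee$, let $H=L_0$, and let the $W^i$ be quotients of modules induced from finite-dimensional $\g$-modules. If $\kappa=-h^\vee$, let $H$ be the degree operator, and take $W^i=V$ and $\cY_i=Y_{M^1}$.

\begin{theorem}\label{thm:affine}
For $x\in\h$, the trace
\[
\Tr_{M^1}\cY_1(u_1^Hw_1,u_1)\cdots\cY_n(u_n^Hw_n,u_n)\,e^{2\pi\ii x_{(0)}}q^H,
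\]
summed over the affine weight spaces, converges absolutely and locally uniformly in the domain
\[
|u_1|>\dots>|u_n|>|qu_1|,\qquad0<-\im\alpha(x)<\im\tau\quad\text{for all positive roots }\alpha .
\]
\end{theorem}

\begin{proof}
Choose a rational $y\in\h$ close to $-\im x/\im\tau$, and replace $H$ by $H_y=H-y_{(0)}$ everywhere. Then $0<\alpha(y)<1$ for all positive roots. So the currents have positive rational weights, and the $M^i$ are finitely generated graded modules for $H_y$. The results of Section 4 therefore apply. We have
\[
e^{2\pi\ii x_{(0)}}q^H=e^{2\pi\ii(x+\tau y)_{(0)}}q^{H_y}.
\]
The $\h$-weights at level $N$ have size at most $C(N+1)$, uniformly for $y$ near $-\im x/\im\tau$. Given $\varepsilon>0$, we may thus choose $y$ so that the first factor on the right has eigenvalues of modulus at most $e^{\varepsilon(N+1)}$ at level $N$, locally uniformly in $(x,\tau)$.

We may assume that the $w_i$ are $\h$-weight vectors of total weight zero, since all terms vanish for any other total weight. The operator of Theorem \ref{thm:radius} then preserves each $\h$-weight space. Its trace there is at most the dimension of that space times the spectral radius. The estimate in the proof of Corollary \ref{cor:conv}(ii) now holds with the extra factor $e^{\varepsilon(N_1+1)}$, and it remains summable for small $\varepsilon$.
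\end{proof}

The range of $x$ cannot be enlarged in general, since the character of a Verma module diverges outside it.

\section{Examples of Divergence}

This section proves Theorem \ref{B}.

\subsection{Heisenberg examples}

Let $V$ be the rank-two Heisenberg vertex operator algebra, with currents $a,b$ satisfying $(a,a)=(b,b)=0$ and $(a,b)=1$. Let $F_N$ be the Fock module on which $a_{(0)}=N!$ and $b_{(0)}=N/N!$. Its lowest weight is $N$. The module $M=\bigoplus_{N\ge1}F_N$ has a convergent character, but
\[
\Tr_Ma_{(0)}q^{L_0}=\prod_{j\ge1}(1-q^j)^{-2}\sum_{N\ge1}N!\,q^N .
\]
This proves (a).

Since $M$ has positive integral weights, the square-zero extension $V\oplus M$ is a vertex operator algebra \cite{Li1}. As a module over itself, it is cyclic and $C_1$-cofinite. The trace of $a_{(0)}$ over it is the same series, which proves (b).

\subsection{Small denominators}

The coefficients of Virasoro blocks have poles at the zeros of the Kac determinant \cite{Za}, and it is well known that these zeros accumulate when $c<1$. A category argument turns this into divergence. We use the standard structure theory of Virasoro modules, for which see \cite{IK}.

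\begin{lemma}\label{lem:baire}
Let $G_N(x)$ and $B_N(x)$ be square polynomial matrices of the same size, with $G_N$ symmetric and $\det G_N\not\equiv0$. Suppose that, for a dense set of points $\xi$ in a real interval, there is an $N$ such that $\ker G_N(\xi)$ is a line $\CC\chi$ and $\chi^{\mathsf T}B_N(\xi)\chi\ne0$. Then the interval contains a point $x$ at which all $G_N(x)$ are invertible and $\sum_N\Tr(G_N^{-1}B_N)(x)\,\epsilon^N$ has radius of convergence zero.
\end{lemma}

\begin{proof}
The adjugate of $G_N(\xi)$ is a nonzero multiple of $\chi\chi^{\mathsf T}$. Hence $f_N=\Tr(G_N^{-1}B_N)$ has a pole at $\xi$. Each $N$ accounts for only finitely many $\xi$. So, for every $m$, the set where $|f_N|>N!$ for some $N\ge m$ is open and dense. By Baire's theorem, these sets have a common point outside the countably many zeros of the determinants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)(c)]
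Fix an irrational $t>0$, and let $V$ be the Virasoro vertex operator algebra with $c=13-6t-6/t$. The Verma module $M(x)$ is irreducible unless $x$ is one of the numbers
\[
h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t},\qquad r,s\ge1.
\]
These numbers are distinct and dense in a half-line. At $x=h_{r,s}$, the Gram matrix $G_N(x)$ of level $N=rs$ has a one-dimensional kernel. It is spanned by a singular vector $\chi$ whose coefficient of $L_{-1}^N$ is nonzero.

Let $W=M(\mu)$, with lowest weight vector $w$. For irreducible $M(x)$, there is an intertwining operator of type $\binom{M(x)}{W\ M(x)}$ such that the matrix coefficient of $\phi(z)=\cY(w,z)$ between lowest weight vectors is $z^{-\mu}$ \cite{Li2}. Its trace is $q^x\sum_N\Tr(G_N^{-1}B_N)q^N$, where $B_N$ is the matrix of $\langle\,\cdot\,,\phi(1)\,\cdot\,\rangle$ in the PBW basis of level $N$.

The entries of $B_N$ are computed from $[L_m,\phi(z)]=z^m(z\partial_z+(m+1)\mu)\phi(z)$. They are polynomials in $x$ and $\mu$, and their degree in $\mu$ is at most the total number of modes in the two monomials. The degree $2N$ occurs only for the pair $(L_{-1}^N,L_{-1}^N)$, and there it has coefficient $1$. Thus $\chi^{\mathsf T}B_N\chi$ is a nonzero polynomial in $\mu$.

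Choose $\mu$ outside the countably many roots of these polynomials, and apply Lemma \ref{lem:baire}. The module $W$ is cyclic, and the divergence shows, by Theorem \ref{A}, that it is not $C_1$-cofinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $V$ be the universal Virasoro vertex operator algebra of central charge $c$, with Gram matrices $G_N(c)$ in the PBW basis. For fixed $q$, Zhu's recursion \cite{Zhu} shows that $Z(b)$ is a polynomial in $c$ for each basis vector $b$. Put $B_N=(Z(b)Z(b'))_{b,b'}$. Then \eqref{eq:genus2} equals $\sum_N\Tr(G_N^{-1}B_N)\epsilon^N$.

For coprime $p,p'\ge2$, the values $c=1-6(p-p')^2/(pp')$ are dense in $(-\infty,1)$. At such a value, the maximal ideal of $V$ is generated by a singular vector $\chi$ of weight $N=(p-1)(p'-1)$, and $\chi$ spans $\ker G_N$. The operator $o(\chi)$ maps $V$ into this ideal. Hence
\[
Z(\chi)=f(N)q^N+O(q^{N+1}),
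\]
where $f$ is the class of $\chi$ in Zhu's algebra $A(V)=\CC[x]$. By \cite{W}, the roots of $f$ are the lowest weights of the irreducible modules of the minimal model. They are at most $(p-2)(p'-2)/4<N$. So $Z(\chi)$ is a nonzero holomorphic function of $q$.

Choose $q\in(0,1)$ outside the zeros of these countably many functions, and apply Lemma \ref{lem:baire}. At the resulting central charge all Gram matrices are invertible, so $V$ is simple and self-dual.
\end{proof}

\end{document}
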